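# A constant-factor core for clustering with average loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** In non-centroid clustering, $n$ agents in a metric space are split into at most $k$ clusters, and an agent's loss is her average distance to the members of her cluster. Caragiannis, Micha and Shah showed that the $O(n/k)$-approximate core is nonempty and asked whether a constant factor is always possible. We prove that it is, in every metric space and by a polynomial-time algorithm. The same constant works for every $p$-mean of the distances.

## 1. Results

Let $(P,d)$ be a pseudometric space of $n$ agents. For $p\ge1$ and $i\in S\subseteq P$, put
$$\mathrm{loss}_i(S)=\Big(\frac1{|S|}\sum_{j\in S}d(i,j)^p\Big)^{1/p}.$$
Consider a partition of $P$ into at most $k$ clusters, and let $C(i)$ be the cluster of $i$. The partition is in the **$\alpha$-core** if no set $S$ with $|S|\ge n/k$ satisfies $\alpha\,\mathrm{loss}_i(S)<\mathrm{loss}_i(C(i))$ for all $i\in S$.

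**Previous results.** Caragiannis, Micha and Shah [2] introduced this model, following the centroid model of Chen et al. [4]. For the average loss ($p=1$), they proved that the $(2\lceil n/k\rceil-3)$-core is nonempty, and that the $\alpha$-core can be empty for $\alpha<(1+\sqrt3)/2$. Their Open Question 2 asks whether a constant $\alpha$ always suffices. They obtained constants after weakening the requirement, for example by admitting only coalitions of size at least $(1+\eta)n/k$ for fixed $\eta>0$.

Later work treats the maximum loss [1] and its combination with a centroid loss [5]. To my knowledge, $O(n/k)$ has remained the best bound for the average loss.

**Theorem 1.** There is an absolute constant $\alpha$ such that the $\alpha$-core is nonempty for every $(P,d)$, every $k$ and every real $p\ge1$. For fixed integer $p$ and rational distances, such a partition can be found in deterministic polynomial time.

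The case $p=1$ answers the open question. Our constant is very large, and its optimal value remains open.

The algorithm of [2] forms clusters of equal size. No such algorithm can prove Theorem 1, as a variant of the lower-bound gadget of [2] shows.

**Proposition 2.** Let $p=1$, $k=2$ and $n=2\tau\ge4$. There is an instance on the line in which no partition into equal parts is in the $\alpha$-core for any $\alpha<\sqrt\tau/4$.

*Proof.* Put groups of $\tau-1$ agents at $0$ and at $1$, an agent $o$ at $1+\sqrt\tau$, and an agent $z$ very far away. Let $C$ be the part without $z$. Agents outside $C$ have arbitrarily large loss.

If $o\notin C$, one group has at most $\tau/2$ members in $C$, and their loss is at least $1/2$. By deviating with $o$, that group gets loss at most $2/\sqrt\tau$.

If $o\in C$, every group member has loss at least $1/\sqrt\tau$, and some group member $j$ is outside $C$. By deviating with $j$, the other group gets loss $1/\tau$. ∎

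**Approach.** Quorum clustering [3] repeatedly removes a smallest ball containing $\tau$ points. Har-Peled and Kumar [6] showed that the first quorum meeting the $\tau$ nearest neighbours of a point certifies its $\tau$-th neighbour distance. They estimated sums of $p$-th powers of distances by combining estimates for many ranks. The algorithm of [2] is essentially quorum clustering at the single rank $\lceil n/k\rceil$.

We obtain certificates for all relevant ranks from one process. A quorum opens when it is nearly full and then keeps absorbing agents, as in [4]. The time each empty seat waits is the certificate for one rank.

A quorum whose seats wait long takes over the waiting seats of its neighbours and gives them its own nearby members. If it cannot afford this, some empty seats are cancelled. Cancellations produce too many clusters, but each batch of cancellations identifies a cluster that can be dissolved into its neighbours.

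We use Hall's theorem and one other result.

**Rounding theorem [7].** A fractional assignment of jobs with nonnegative sizes to machines can be rounded, in polynomial time, to an integral assignment within its support. The load of each machine increases by at most the largest size of a job in that machine's support.

## 2. The process

Let $\tau=\lceil n/k\rceil$. We will use at most $\lceil n/\tau\rceil\le k$ clusters.

While some $\tau$ agents are colocated, remove them as a cluster. They have loss zero and never deviate. Keeping $\tau$ fixed, we may therefore assume that no $\tau$ agents are colocated and that $n\ge\tau$. Rescale so that all nonzero distances are at least $n$. Then $\mathrm{loss}_i(S)\ge1$ whenever $|S|\ge\tau$. Let $\Delta$ be the diameter, and set
$$\varepsilon=\tfrac1{200},\quad K=10^4,\quad L=K^2,\quad R=100L,\quad D=K^5,\quad q=\lceil5\varepsilon\tau\rceil .$$
A *scale* is one of $1,K,K^2,\dots$. Constants in $O(\cdot)$ are absolute, and $O(x)^p$ means at most $(Cx)^p$.

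### Centers and seats

There is one round for each scale. Initially all agents are *free*. A *center* $c$ is located at an agent's position, is born in a round $b_c$, and is the *home* of $\tau$ seats.

A seat $\sigma$ is *vacant* until it is *closed*, either by being filled with an agent or by being cancelled. Let $\ell(\sigma)$ be the round in which it closes. Let $V_t$ be the set of seats vacant at the end of round $t$.

For centers $c,c'$, possibly equal, define
$$\delta(c,c')=\max\{d(c,c'),b_c,b_{c'}\}.$$
This satisfies the triangle inequality. A seat has the position and birth of its home. **Distances among centers and seats are measured by $\delta$. Distances involving agents are measured by $d$.**

For a scale $r\ge b_c$, let $Z_c(r)$ consist of the seats of $c$ and all seats within $r/K$ of $c$. All of these are within $r$ of $c$. Put
$$N_c(r)=V_r\cap Z_c(r),\qquad A_c(r)=\{\sigma\in V_r\setminus Z_c(r):\delta(c,\sigma)\le Lr\},$$
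$$\Lambda_c(r,t)=\sum_{\sigma\in N_c(r)}\min\{\ell(\sigma),t\}^p .$$
We say that $c$ *leads at* $r\ge b_c$ if $|N_c(r')|>|A_c(r')|$ for all scales $r'\in[b_c,r]$.

**Lemma 3.** Distinct centers that lead at $r$ are more than $(L-1)r$ apart.

*Proof.* Use induction on $r$. The sets $Z_c(r)$ and $Z_{c'}(r)$ are disjoint. This is immediate if one center is born at $r$, and follows from the case $r/K$ otherwise. If $\delta(c,c')\le(L-1)r$, then $N_c(r)\subseteq A_{c'}(r)$ and $N_{c'}(r)\subseteq A_c(r)$, so the centers cannot both lead. ∎

### Radii and hands

Each center has a *radius* $\rho_c$, initially $b_c$. Its *zone* is $Z_c(\rho_c)$. It also has a *hand* $H_c(\rho_c)$ of $\tau$ seats, initially its own.

A *step from $r$* increases the radius from $r$ to $Kr$. The center adds to its hand the seats of $V_r\cap Z_c(Kr)$ that it lacks. It discards equally many seats with $\ell\le r$, cancelled ones first. Until Section 4, hands are only bookkeeping and may overlap.

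We use the following terms.

* In round $t$, a center $c$ is *clear* if $|A_c(\rho_c)|\,t^p\le\varepsilon\tau\rho_c^p$.
* In round $t$, it is *depleted* if $\rho_c=t$ and its zone has more than $\varepsilon\tau$ vacancies.
* It is *inside* a center $Y$ if $\rho_Y\ge D\rho_c$ and $\delta(c,Y)\le\rho_Y/D+R\rho_c$. Then $\delta(c,Y)+\rho_c\le\rho_Y/K^2$, so the zone of $Y$ contains that of $c$.
* It is *exposed* if it is inside no center.

A center that becomes *stuck* in round $t$ never steps again, and has *deadline* $D^5t$.

### Round $t$

Give each $\sigma\in V_{t/K}$ an *anchor*. This is the center within $t/K$ of $\sigma$ that leads at $t/K$, if there is one, and the home of $\sigma$ otherwise. It is unique by Lemma 3. Then do the following.

1. **Fill.** Scan the vacancies in increasing order of distance to their anchors. Fill each with a free agent within $2t$ of its anchor, if there is one.
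2. **Grow.** Treat each center $c$ that is neither stuck nor released. While $\rho_c<t$ and $\Lambda_c(\rho_c,t)>\varepsilon\tau\rho_c^p$, let it step if it is clear, and otherwise make it stuck and stop.
3. **Mark.** Take the stuck centers $X$ with deadline $t$ in turn. If $X$ is exposed and its zone has a vacancy, run $\mathrm{Mark}(X)$, defined below.
4. **Clean up.** Apply these rules until neither applies. Then make every depleted center stuck.
   * *Release* a depleted center $W$ that has at most $\tau/4$ vacancies within $Lt$. Cancel the vacancies in its zone and free the agents sitting in its hand. Their seats stay closed. Use these agents to fill every vacancy whose anchor is within $Lt/2$ of $W$.
   * *Retire* a nonempty set $\mathcal M$ of live centers whose ranges together contain fewer than $q|\mathcal M|$ vacancies. Cancel these vacancies. The retired centers stop being live.
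5. **Open.** While some free agent has at least $(1-\varepsilon)\tau$ free agents within distance $t$, open a center there and seat as many of them as fit.

The last round, $t_{\rm end}$, is the least scale that is at least $D^7\tau\Delta$. Afterwards, cancel the remaining vacancies and give them $\ell=Kt_{\rm end}$.

The *keeper* of a seat is its anchor in the round in which it closes. A seat filled at opening has its home as keeper.

### The procedure $\mathrm{Mark}(X)$, in round $T=T_X$

The center $X$ becomes *marked* and *live*. Its *range* is the set of seats within $LT$ of it.

**Cancellation.** Cancel the $q$ nearest vacancies in the range, or all of them if there are fewer. Break ties in favour of the zone of $X$. Call the cancelled set $G_X$. Let $r_X=\max_{\sigma\in G_X}\delta(X,\sigma)$ if $|G_X|=q$, and $r_X=LT$ otherwise.

A center of radius $s$ is *crowded by* a marked center $M$ if $T_M>s$, $|G_M|=q$, and all of $G_M$ lies within $Rs$ of it. Here $M$ ranges over the centers marked so far, including $X$.

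**Descent.** Set $X_0=X$. For $i=0,1,\dots$, let $s_i$ be the radius of $X_i$. Stop if $X_i$ is crowded. Otherwise run *stage $i$*:

* Put $I_i=A_{X_i}(s_i)$. Call $c$ *small* if $\rho_c<s_i/D$, and *loaded* if $|I_i\cap Z_c(\rho_c)|\,T^p>\varepsilon\tau\rho_c^p$.
* While some center is small, loaded, clear and not stuck, let it step.
* For each $\sigma\in I_i$, start at its home. While the current center is small and inside another, move to that other center. The last center is the *owner* of $\sigma$, and its zone contains $\sigma$.
* If some owner is small and loaded, call it $X_{i+1}$. Otherwise stop.

The descent ends because the $s_i$ decrease. The last $X_i$ is the *terminal* of the mark. The *participants* are $X$ and all centers that, in some stage $i$, have a seat of $I_i$ in their zone while small.

## 3. Properties of the process

**Lemma 4.** The process is well defined, and the following hold.

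**(a)** If $c$ steps from $r$, then it leads at $r$ and $|N_c(r)|+|A_c(r)|\le2\varepsilon\tau<q$. Always $|N_c(\rho_c)|\le2\varepsilon\tau$.

**(b)** A center that is not stuck at the end of round $t$ has $\Lambda_c(\rho_c,t)\le\varepsilon\tau\rho_c^p$. A stuck center is never clear again, and its deadline $T$ satisfies $\Lambda_c(\rho_c,T)\le\tau(KD^5\rho_c)^p$.

**(c)** $H_c(r)\subseteq Z_c(r)$, and $H_c(r)$ contains every seat of $Z_c(r)$ with $\ell\ge r$. At least $(1-2\varepsilon)\tau$ of its seats were filled by the end of round $\max\{b_c,r/K\}$.

**(d)** If $\sigma\in H_c(r)$ and $\ell(\sigma)\le r$, then $c$ is the keeper of $\sigma$. If $\sigma$ is filled during a release, its keeper is not released afterwards and never has radius above $\ell(\sigma)$.

*Proof.* We use induction along the run. A newborn center has at most $\varepsilon\tau$ vacancies and satisfies the claims.

(a), (b). At the start of Grow, $\Lambda_c(\rho_c,t)\le K^p\varepsilon\tau\rho_c^p$. We have $N_c(Kr)\subseteq N_c(r)\cup A_c(r)$. So a step from $r$ by a clear center increases $\Lambda_c$ by at most $\varepsilon\tau r^p$. This preserves the bound just stated. It also preserves the stronger bound in (b), which holds for the centers that step in Mark.

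At a step from $r<t$, each seat of $N_c(r)$ contributes at least $(Kr)^p$ to $\Lambda_c$, so $|N_c(r)|\le\varepsilon\tau$. Both kinds of step have
$$|N_c(r)|t^p>\varepsilon\tau r^p\ge|A_c(r)|t^p.$$
This proves (a).

After Grow, a center that is not stuck can violate (b) only by being depleted. If it is still depleted after cleanup, then $|A_c(t)|>\tau/4-2\varepsilon\tau$, so it is not clear. Finally, $\Lambda_c$ grows by a factor of at most $D^{5p}$ before the deadline.

(c). By (a), a step has enough seats to discard. The inclusions follow from the definition. If a step from $r$ discards no filled seat, the count is preserved. Otherwise every seat of the new hand that was not filled by round $r$ lies in $N_c(r)\cup A_c(r)$.

(d). A seat filled at opening never enters another hand. For any other seat, let $t=\ell(\sigma)$. Then $\delta(c,\sigma)\le t/K$ and $c$ stepped from $t/K$, so $c$ is the anchor in round $t$. Hence only the keeper can free the occupant of a seat. By (c), a release therefore frees enough agents.

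A release in round $t$ that fills one vacancy fills all vacancies with the same anchor. Either that anchor does not lead at $t/K$, or its set $Z(t)$ now has no vacancy. In both cases it cannot subsequently be depleted or lead at $t$. ∎

Apply Lemmas 3 and 4(a) at the largest scale not exceeding $\delta(c,c')$. At all times,
$$\min\{\rho_c,\rho_{c'}\}\le\delta(c,c')\qquad(c\ne c').\tag{1}$$

The following facts about $\mathrm{Mark}(X)$ come from its definition and Lemma 4.

* **(M1)** $T\ge D^5s_0$, and every stage has $|I_i|\,T^p>\varepsilon\tau s_i^p$.
* **(M2)** If $W$ participates in stage $i\ge m$, then $\delta(X_m,W)+\rho_W\le2Ls_m$ throughout the call. This is a geometric sum.
* **(M3)** The zone of $X_m$ contains a seat $\sigma_m$, where $\sigma_0\in G_X$ and $\sigma_m\in I_{m-1}$ for $m\ge1$.
* **(M4)** A seat vacant at any time after the cancellation lies outside the zone of $X$, at distance at least $\min\{r_X,T\}$. If it was born before $T$, the distance is at least $r_X$.
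* **(M5)** If any stage runs, then $r_X>Rs_0$.
* **(M6)** At the end of the call, $X$ and the terminal are exposed. If the terminal is uncrowded, so are the small owners of its stage.

### Vacancies near a center

Call $Y$ *watched until $T$* if both of the following hold.

* For each scale $t\in(b_Y,T)$, some seat of $V_t$ born before $t$ lies within $3Kt$ of $Y$.
* Among any three consecutive such scales, one has such a seat within $t/2$.

**Lemma 5.**

(a) If $Y$ attains radius $r$ and $\sigma\in N_Y(r)$, then $Y$ is watched until $\ell(\sigma)$.

(b) Every participant of a mark in round $T$ is watched until $T$.

(c) If $Y$ is watched until $T$ and $b_Y<t<T$, then no center within $Lt/4$ of $Y$ is released in round $t$.

*Proof.* (a) For $t<r$, use a seat of the nonempty set $N_Y(t)$. For $t\ge r$, use $\sigma$. These seats are within $t/K$.

(b) For $X$, apply (a) to $\sigma_0$. For a participant of stage $i$, part (a) covers $t\le s_i$. Put $s_{-1}=T/K$. If $m\le i$ and $s_m<t\le s_{m-1}$, then $\sigma_m\in V_t$, and its distance is at most $3Ls_m\le3Kt$. This is at most $t/2$ unless $t\in\{Ks_m,K^2s_m\}$.

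(c) Such a release would close the seat promised for round $t$. ∎

### Later events do not disturb a mark

**Lemma 6.** Let $W$ be a participant of $\mathrm{Mark}(X)$ in round $T$. After the call, its radius never changes and it participates in no other mark. If $W$ is exposed at the end of the call, then at all times
$$\rho_Y\le D\max\{\delta(W,Y),\rho_W\}\quad\text{for every }Y\ne W\text{ with }\delta(W,Y)<\frac{T}{2D^2}.\tag{2}$$
Here $\rho_W$ is its radius after the call.

*Proof.* Call $Y$ *remote* if $Y\ne X$ and $\delta(X,Y)+\rho_Y\ge\min\{r_X/2,T\}$.

By (M4), a center is remote if its zone contains a seat that is vacant after the cancellation. This covers centers marked later. It also covers a center about to make its first step in a later Grow phase, because its $\Lambda$ has increased since the previous round.

We claim that every participant $Y$ of a stage $i$ of a later mark is remote at the moment it qualifies. Use primes for the later mark.

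If $s'_i\ge T$, then $I'_i\subseteq V_{s'_i}$ and the preceding observation applies. Otherwise, take the first $m\le i$ with $s'_m<T$. The seat $\sigma'_m$ was born before $T$ and was vacant after $G_X$ was cancelled. Put $a=\delta(X,X'_m)$. By (M4), and since $X'_m$ is not crowded by $X$,
$$a+s'_m\ge r_X,\qquad a+r_X>Rs'_m.$$
Thus $a\ge49Ls'_m$. By (M2), $Y\ne X$ and $\delta(X,Y)\ge a-2Ls'_m\ge r_X/2$. This proves the claim.

By (M1), (M2) and (M5), $W$ is not remote. The first assertion follows.

For (2), a center whose radius never changes after the call is handled by the exposure of $W$. Centers born later are at distance at least $T$. So let $Y$ be an existing center as in (2) whose radius later changes. Let $\rho$ be its radius at the end of the call, and put $a=\delta(X,Y)<T/D^2$.

Since $X$ is exposed, $\rho\le D\max\{a,s_0\}\le T/D$. Let $r\le T/D$ be the least scale that is at least $\max\{a,\rho\}$. Since $Y$ is remote, $r_X\le2(a+\rho)\le4r$. Hence $G_X$ consists of $q$ seats of $V_r$ within $5r$ of $Y$. By Lemma 4(a), $Y$ never steps from $r$.

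Its radius does change, so $\rho<r$. Thus $\rho<a$, $r<Ka$ and $a\ge r_X/4$. Either $W=X$, or $\delta(X,W)\le r_X/50$. In both cases $\rho_Y\le r\le2K\delta(W,Y)$ at all times. ∎

**Lemma 7.** After the last round, free agents and vacancies do not coexist, and there are at most $2\varepsilon\tau$ vacancies.

*Proof.* In a round $t\ge\Delta$, they do not coexist after Fill, after a release, or after an opening. So in these rounds the number of vacancies can increase only from zero, and only to at most $\varepsilon\tau$.

Suppose $\sigma\in V_{t_{\rm end}}$. Among centers whose zone contains $\sigma$, let $c$ have the largest radius. No deadline of $c$ has passed, since at that deadline it would have been marked or inside a larger center. Lemma 4(b) gives $t_{\rm end}^p\le\tau(KD^5\rho_c)^p$, so $\rho_c\ge K\Delta$.

If $b_c\ge\Delta$, there was no vacancy just before $c$ opened. Otherwise $c$ stepped from a scale $r\ge\Delta$, and $|V_r|\le2\varepsilon\tau$ by Lemma 4(a). In both cases the first paragraph finishes the proof. ∎

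## 4. Provisional clusters

### Final radii

Write $\rho_c(\theta)$ for the radius at the end of round $\theta$, or the last radius if $\theta>t_{\rm end}$. We define final radii $\rho_c^*$ as follows.

Say that $Y\ne c$ *shadows* $c$ if $\rho_Y^*\ge D^2\delta(c,Y)$. If $Y$ is the nearest center shadowing $c$, let $\theta_c$ be the least scale that is at least $D^3\delta(c,Y)$. If there is none, let $\theta_c=\infty$. Set $\rho_c^*=\rho_c(\theta_c)$.

By (1), shadowing implies
$$\rho_Y(\infty)>\delta(c,Y)\ge\rho_c(\infty).\tag{3}$$
So the definition is a valid recursion in decreasing order of last radius. Released centers keep their last radius, by (3). The exposed participants in Lemma 6 keep theirs too, because (2) and (3) force $\theta_W\ge T$.

### The exchange

Call $c$ *active at $r$* if $b_c\le r<\rho_c^*$. Start with every center holding its own seats. For $r=1,K,\dots$, each active center carries out its step from $r$. It takes each incoming seat from its current holder and gives that holder one discarded seat.

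This is consistent. An incoming seat lies in $V_r$, so it has never been discarded. Its holder is therefore within $2r$ of the active center. By Lemma 3 the holder is not active at $r$, so its final radius is at most $r$. Consequently:

* An active center $c$ holds exactly $H_c(r)$ when scale $r$ begins.
* A seat discarded at $r$ goes to a center of final radius at most $r$, and never moves again.
* A released center ends with exactly the hand it released, since no seat of that hand has $\ell$ above its radius.

For each unreleased center $c$, let $C_c$ be the set of agents sitting in the seats it finally holds. These sets partition the agents who are not free.

Put $\ell^*(\sigma)=r$ if $\sigma$ is discarded at scale $r$ of the exchange, and $\ell^*(\sigma)=\ell(\sigma)$ otherwise. For $j\in C_c$, let $\ell^*(j)$ be the value for her seat. Her *level* is
$$\lambda(j)=\ell^*(j)+\rho_c^*.$$
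Agents who end up free have level $\infty$.

**Lemma 8.** For every unreleased $c$, we have $|C_c|\ge(1-2\varepsilon)\tau$, and $d(j,c)=O(\ell^*(j))$ for $j\in C_c$. Moreover,
$$\sum_{\sigma\text{ finally held by }c}\ell^*(\sigma)^p\le\tau\,O(\rho_c^*)^p.$$

*Proof.* Put $\rho=\rho_c^*$. The final hand arises from $H_c(\rho)$ by replacing some seats $\sigma\in N_c(\rho)$ with seats having $\ell^*<\ell(\sigma)$. The size bound follows from Lemma 4(c).

An agent seated in round $t$ is within $Lt$ of the home of her seat. For a seat filled during a release, this holds because Lemma 4(d) puts every freed agent within $2t$ of the released center. The final holder of $\sigma$ is within $3\ell^*(\sigma)$ of its home. This gives the distance bound.

Call $r$ a *cap* if all seats finally held by $c$ have $\ell^*\le r$. For any cap $r$, the sum is at most $\tau\rho^p+\Lambda_c(\rho,r)$. A scale $r$ is a cap whenever
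$$\delta(c,Y)+\rho\le r<\rho_Y^*\quad\text{for some }Y\ne c,\tag{4}$$
because $Y$ then takes every seat of $V_r$ that $c$ still holds.

By (3) and (4), $\theta_c$ is a cap. Lemma 4(b) now finishes the proof unless $c$ is stuck with a deadline $T<\theta_c$, $T\le t_{\rm end}$. In that case it suffices to show that $T$ is a cap.

This is clear if the zone of $c$ has no vacancy after round $T$. Otherwise $c$ was not marked, so it was inside a center $Y$ of some radius $\rho'\le T$. If $\rho_Y^*\ge\rho'$, then $\rho'/K$ is a cap by (4).

If $\rho_Y^*<\rho'$, then $\theta_Y<T$. Let $Y'$ be the nearest center shadowing $Y$, at distance $a\ge\rho'$. Then $\delta(c,Y')+\rho\le2a$. The least scale that is at least $2a$ is a cap by (4), and it is at most $\theta_Y$. ∎

**Lemma 9.** Suppose $j$ sits in $\sigma$ at some moment of round $u$, and $\lambda(j)>2u$. Let $Y$ be the keeper of $\sigma$. Then:

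* $\rho_Y^*\ge u$, with equality only if $Y$ is released in round $u$;
* $\sigma\in H_Y(u)$;
* $\sigma$ was filled in Fill or Open, so $d(j,Y)\le2\ell(\sigma)$.

*Proof.* Let $c$ hold $\sigma$ after the exchange has treated all scales below $\ell(\sigma)$. From then on, $\sigma$ moves only if $c$ discards it. A discard at a scale at most $u$ would give $\lambda(j)\le2u$.

So would $\rho_c^*\le u$, unless $c$ is released. That release cannot precede round $u$, since $j$ is still sitting in $\sigma$. This proves the first two claims for $c$. Lemma 4(d) gives $c=Y$ and the third claim. ∎

## 5. Every large coalition contains an agent of low level

This is the argument of [6] about the first quorum meeting a neighbourhood, applied to many ranks at once.

**Lemma 10.** Every $S$ with $|S|\ge\tau$ contains an agent $j$ with $\lambda(j)=O(\mathrm{loss}_j(S))$.

*Proof.* Let $x\in S$ have the smallest loss in $S$, say $\mu\ge1$. By Minkowski's inequality, $d(j,x)+\mu\le3\,\mathrm{loss}_j(S)$ for $j\in S$. Let $S'\ni x$ consist of the $\tau$ members nearest to $x$. Then
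$$\sum_{j\in S'}d(j,x)^p\le\tau\mu^p.\tag{5}$$

Let $t_0$ be the least scale that is at least $2\mu/\varepsilon$, and let $r=D^4t_0\le t_{\rm end}$. Let $u_j$ be the least scale that is at least $\max\{t_0,d(j,x)\}$. Then $u_j=O(\mathrm{loss}_j(S))$. Suppose for contradiction that $\lambda(j)>2D^4u_j$ for all $j\in S'$.

**A center near $x$ is active at $r$.** By (5), the set $S_0=\{j\in S':d(j,x)\le t_0\}$ has at least $(1-\varepsilon)\tau$ members. By the Open rule, some $j_0\in S_0$ is seated at the end of round $t_0$. Let $Y$ be the keeper of her seat. Then $b_Y\le t_0$, and Lemma 9 gives $d(x,Y)\le3t_0$.

Suppose $Y$ is released in a round $t\in(t_0,r]$. It then anchors a vacancy that survives Fill, so all of $S_0$ is seated after Fill. By Lemma 9, the keepers of these seats lead at $t/K$ and are within $3t$ of $Y$. By Lemma 3 they all equal $Y$.

Thus $H_Y(t)$ has at least $(1-\varepsilon)\tau$ filled seats. It also contains every vacancy of the zone, so $Y$ is not depleted, a contradiction. Hence $j_0$ keeps her seat through round $r$, and Lemma 9 gives $\rho_Y^*>r$.

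**Weights.** The center $Y$ stepped from $r$ in some round $T\le\theta_Y$.

* If it did so in Grow, put $B=N_Y(r)$ and $w(\sigma)=\min\{\ell(\sigma),T\}$.
* If it did so in stage $i$ of a mark, put $B=I_i\cap Z_Y(r)$ and $w(\sigma)=T$.

In both cases $B\subseteq H_Y(r)$ and
$$\sum_{\sigma\in B}w(\sigma)^p>\varepsilon\tau r^p.\tag{6}$$
For each $\sigma\in B$ we have $r<w(\sigma)\le\theta_Y$, and $Y$ is watched until $w(\sigma)$ by Lemma 5. Also
$$\ell(\sigma)\ge\min\{w(\sigma),\rho_Y^*\}.\tag{7}$$
In the second case, (7) holds because Lemma 6 gives $\rho_Y^*\le s_i/D<\ell(\sigma)$.

For a scale $u\ge t_0$, let $B_u=\{\sigma\in B:w(\sigma)\ge D^4u\}$.

**Claim.** If $B_u\ne\emptyset$, then every $j\in S'$ with $d(j,x)\le u$ has occupied a seat of $H_Y(r)\setminus B_u$.

Since $Y$ is watched, for some $v\in\{Ku_j,K^2u_j,K^3u_j\}$ a vacancy within $v/2$ of $Y$ survives round $v$. Also $d(j,Y)\le4u_j$. So after Fill in round $v$, the agent $j$ sits in some seat $\sigma_j$. By Lemma 9, its keeper $Y'$ is within $3v$ of $Y$.

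Put $v'=KD^2v<D^3u_j$. By Lemma 5(c), $Y'$ is not released in rounds $v,\dots,v'$. Lemma 9 gives $\rho_{Y'}^*>v'$. If $Y'\ne Y$, then $Y'$ shadows $Y$, so $\theta_Y\le KD^3v<D^4u$. This contradicts $B_u\ne\emptyset$.

Thus $Y'=Y$. By (7), every seat of $B_u$ has $\ell>v\ge\ell(\sigma_j)$, so $\sigma_j\notin B_u$. It remains to show that $\sigma_j\in H_Y(r)$.

If $\ell(\sigma_j)\le r$, apply Lemma 9 in round $r$. Otherwise $\sigma_j$ was filled in a Fill phase after round $r$, with anchor $Y$. The seats of $B_u$ had the same anchor and stayed vacant, so they were scanned after $\sigma_j$. Hence $\delta(Y,\sigma_j)\le r/K$, and $\sigma_j\in N_Y(r)\subseteq H_Y(r)$. The claim follows.

**Counting.** We have $|H_Y(r)|=|S'|=\tau$, and a seat is filled only once. By the claim, at least $|B_u|$ members of $S'$ are farther than $u$ from $x$. Summing over scales and using (6),
$$2\sum_{j\in S'}d(j,x)^p\ \ge\ \sum_{u\ge t_0}u^p|B_u|\ \ge\ \sum_{\sigma\in B}\Big(\frac{w(\sigma)}{D^4}\Big)^p\ >\ \varepsilon\tau t_0^p\ \ge\ 2\tau\mu^p.$$
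This contradicts (5). ∎

## 6. Reducing the number of clusters

Let $h$ be the number of marks. By Lemma 6 their terminals are distinct, and none is released. We will dissolve at least $h/16$ terminal clusters, keeping every agent's loss within a constant factor of her level.

Consider a terminal $U$ of a mark in round $T$, and let $s=\rho_U^*$. Call $U$ *paired* if some unreleased $Y\ne U$ has $\delta(U,Y)\le D^2s$ and $\rho_Y^*\ge s/D$. Fix one such *partner* $Y$. By (2), $\rho_Y^*\le D^3s$.

**Lemma 11.** Let $U$ be unpaired, and let $Y\ne U$ be within $2Ds$ of it. Let $\rho$ be either $\rho_Y^*$ or the radius of $Y$ at the end of the mark. If $Z_Y(\rho)$ contains a seat $\sigma$ with $\ell(\sigma)>s$ and $\delta(U,\sigma)\le Rs$, then $\rho<s/D$.

*Proof.* No center within $\min\{D^2s,Lt/4\}$ of $U$ is released in a round $t>s$. Indeed, (2) would give $t\le D^3s<T$, contradicting Lemma 5(c). In particular $Y$ is not released, since its release round would satisfy $t\ge\ell(\sigma)>s$ and $\delta(U,Y)\le Rs+t\le Lt/4$.

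Suppose $\rho\ge s/D$. As $U$ is unpaired, $\rho_Y^*<\rho$, and so $\theta_Y<T$. Some $Y'$ therefore shadows $Y$ from a distance $a$ with $\rho\le a<T/D^3$. We have $\rho_{Y'}^*\ge D^2a\ge Ds$, so $Y'\ne U$.

Now (2) gives $D^2a\le D(a+2Ds)$, whence $a\le3s$. So $Y'$ is within $3Ds$ of $U$, and it is unreleased by the first paragraph. Then $U$ is paired, a contradiction. ∎

### Destinations for unpaired terminals

We give each unpaired terminal $U$ one or two *lists* of seats. Every listed seat has a *host*, which is an unreleased center other than $U$. Each member of $C_U$ uses one list.

**Case A: $U$ was uncrowded.** All members use the set $I$ from the stage of $U$, with the owners as hosts. No owner is $U$, since $I$ avoids its zone.

Every owner is small. A non-small owner $Y$ is either the home of a seat of $I$, or is reached from a small center inside it. In the latter case $\delta(U,Y)\le\rho_Y/D+Rs$, and the exposure of $U$ forces $\rho_Y<Ds$. In both cases $\delta(U,Y)\le2Ds$, contradicting Lemma 11.

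So every host $W$ is an exposed participant and keeps its radius. It serves no other mark in Case A, by Lemma 6. Since the descent stopped, $W$ is not loaded:
$$(\text{number of seats hosted by }W)\cdot T^p\le\varepsilon\tau(\rho_W^*)^p.\tag{8}$$
By (M2), (M4) and (M5), all $j\in C_U$ have $\ell^*(j)\le T$.

**Case B: $U$ was crowded.** Fix a center $M$ that crowded it. Unpaired terminals with the same $M$ have distinct radii, because two of equal radius $s$ would be within $2Rs$ of each other.

*First list.* Members with $\ell^*(j)\le LT_M$ use the seats of $G_M$ not finally held by $U$. The hosts are the final holders.

No center takes a seat of $G_M$ at a scale $v\ge Ls$. Otherwise all $q$ seats would lie in $V_v$ within $Lv$ of that center, contrary to Lemma 4(a). So the homes and takers of these seats lie within $2Ds$ of $U$. By Lemma 11, those other than $U$ have final radius below $s/D$.

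It follows that these seats are never discarded, have $\ell^*=T_M$, and end with unreleased centers.

*Second list.* This list is needed only if some member has $\ell^*(j)>LT_M$. Let $t_M$ be the last round at whose end $M$ is live.

The zone of $U$ lies within $\rho_M+Rs+s\le LT_M$ of $M$, so retiring $M$ closes all its seats. Hence $t_M\ge LT_M$, and every member has $\ell^*(j)\le Kt_M$.

At the end of each round, the retirement rule and Hall's theorem give the live centers disjoint sets of $q$ vacancies in their ranges. Fix such sets for every round. Let $G'_M$ be the set of $M$ in round $t_M$. The host of $\sigma\in G'_M$ is its holder after scale $t_M$ of the exchange. Omit seats hosted by $U$.

By Lemma 4(a), no center within $v$ of $\sigma$ is active at a scale $v\in[LT_M,t_M]$. So the host is within $LT_M$ of $\sigma$ and has final radius at most $LT_M$. It is unreleased, since $\ell(\sigma)$ exceeds that radius. It finally holds either $\sigma$ or a replacement for $\sigma$, in both cases with $\ell^*>t_M$.

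Each list in Case B has at least $q-2\varepsilon\tau\ge q/2$ seats.

### Choosing the terminals

Select each terminal with probability $1/8$, pairwise independently. *Dissolve* a selected terminal in either of these cases:

* it is paired and its partner is not selected;
* it is unpaired and, in each of its lists, at most half of the seats have selected hosts.

Given that $U$ is selected, each list fails with probability at most $1/4$, by Markov's inequality. So every terminal is dissolved with probability at least $1/16$. Fix an outcome with $g\ge h/16$ dissolved terminals.

### Moving their members

For a dissolved unpaired terminal $U$, give $j\in C_U$ the size $\lambda(j)^p$. By Lemma 8 the sizes sum to at most $\tau\,O(s)^p$. Spread each member uniformly over those seats of her list whose hosts are not selected.

Every host $W$ receives fractional load at most $\tau\,O(\rho_W^*)^p$:

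* In Case A, each seat receives $O(T)^p$ by (M1). Apply (8).
* In a first list, each seat receives $O(s)^p$ per terminal. The sets $G_M$ are disjoint, and the radii for one $M$ are distinct scales below $T_M$. So a seat receives $O(T_M)^p$ in total. Apply Lemma 8.
* In a second list, each seat likewise receives $O(t_M)^p$ from one $M$. Different centers $M$ using the same seat have different $t_M$. Summing geometrically, the load reaching $W$ through this seat is $O(\ell^*)^p$, where $\ell^*$ belongs to the corresponding seat finally held by $W$. Apply Lemma 8.

In the three cases, a single member has size $O(T)^p$, $O(T_M)^p$ or $O(t_M)^p$. By (8) and Lemma 8, this is at most $\tau\,O(\rho_W^*)^p$ for each of her hosts. The rounding theorem therefore gives an integral assignment with load at most $\tau\,O(\rho_W^*)^p$ on every $W$.

For a dissolved paired terminal $U$, add all of $C_U$ to its partner $W$. By Lemma 8, its members also have $\sum_j\lambda(j)^p\le\tau\,O(\rho_W^*)^p$.

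### Proof of Theorem 1

Output the resulting clusters, together with one cluster of all free agents if there are any.

**Losses.** Every agent $j$ who ends at a center $W$ satisfies
$$d(j,W)+\rho_W^*=O(\lambda(j)).$$
For unmoved agents this is Lemma 8. For a second list, $\delta(U,W)+\rho_W^*=O(T_M)=O(\ell^*(j))$. In all other cases $\delta(U,W)+\rho_W^*=O(s)$.

Suppose $W$ absorbs $a$ paired terminals. Its cluster has at least $(a+1)(1-2\varepsilon)\tau$ members, and
$$\sum_jd(j,W)^p\le(a+1)\,\tau\,O(\rho_W^*)^p.$$
By Minkowski's inequality, the loss of a member $j$ is at most $d(j,W)+O(\rho_W^*)=O(\lambda(j))$. By Lemma 10, every $S$ with $|S|\ge\tau$ therefore contains an agent whose loss is at most $\alpha\,\mathrm{loss}_j(S)$, for an absolute constant $\alpha$.

**Number of clusters.** Let there be $m$ unreleased centers, $f$ free agents, and $v<\tau$ vacancies after the last round.

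Seats cancelled by a release lie in the released hand. Marks and retirements together cancel at most $2qh$ seats. Counting the seats finally held by unreleased centers gives
$$m\tau\le n-f+2qh+v.$$
If $\varepsilon\tau<1$, every center opens full and $h=0$. Otherwise $2q\le12\varepsilon\tau\le\tau/16$. In both cases $2qh\le g\tau$, so
$$(m-g)\tau\le n-f+v.$$

If $f=0$, then $m-g\le\lceil n/\tau\rceil$. If $f>0$, then $v=0$ by Lemma 7, and $m-g+1\le\lceil n/\tau\rceil$. So there are at most $k$ clusters.

**Running time.** There are $O(\log(\tau\Delta))$ rounds, each opening at most $n$ centers. Retirements and the Hall sets are found by bipartite matching. A pairwise independent sample space of polynomial size can be searched exhaustively. For fixed integer $p$, all remaining operations take polynomial time. ∎
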